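# A short proof of existence for mixed-order critical problems with jumping nonlinearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dipierro, Perera, Sportelli and Valdinoci proved that a critical problem with a jumping nonlinearity, driven by a signed superposition of fractional Laplacians, has a nontrivial solution in a region below the lower Dancer–Fučík curve. Their proof rests on a nonlinear linking theorem and an analysis of Palais–Smale sequences. We give a direct proof that minimizes one real parameter, using the Brezis–Lieb lemma and the tangent inequality for convex functions. The proof also removes the smallness assumption on the negative part of the measure and gives a solution of least energy.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^N$, $N\ge3$, be a nonempty bounded open set. Let $\mu=\mu^+-\mu^-$, where $\mu^\pm$ are finite nonnegative Borel measures on $[0,1]$. Throughout, $\sigma\in(0,1]$ satisfies

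$$\mu^+([\sigma,1])>0,\qquad \mu^-([\sigma,1])=0, \tag{1}$$

and $p=2N/(N-2\sigma)$. (In [DPSV], $\sigma$ is called $s_\sharp$.) With $u^\pm=\max\{\pm u,0\}$, the problem is

$$A_\mu u:=\int_{[0,1]}(-\Delta)^su\,d\mu(s)=bu^+-au^-+|u|^{p-2}u\ \text{ in }\Omega,\qquad u=0\ \text{ in }\mathbb R^N\setminus\Omega. \tag{P}$$

Write $|\cdot|_r$ for the $L^r$ norm, and put

$$[u]_s^2=\int_{\mathbb R^N}|2\pi\xi|^{2s}|\hat u(\xi)|^2\,d\xi,\qquad q_\pm(u)=\int_{[0,1]}[u]_s^2\,d\mu^\pm(s),\qquad q=q_+-q_-.$$

Thus $[u]_s$ is the normalized Gagliardo seminorm, with $[u]_0=|u|_2$ and $[u]_1=|\nabla u|_2$. The energy space and the Sobolev constant of [DPSV] are

$$X=\{u\in L^2(\mathbb R^N): u=0\text{ a.e. outside }\Omega,\ q_+(u)<\infty\},\qquad \mathcal S=\inf_{0\ne u\in C_c^\infty(\Omega)}\frac{q_+(u)}{|u|_p^2}.$$

We norm $X$ by $\|u\|^2=q_+(u)+|u|_2^2$. All equations are meant weakly: $A_\mu u=f$ means that $u\in X$ and $q(u,h)=\int_\Omega fh$ for all $h\in X$, where $q(\cdot,\cdot)$ is the bilinear form of $q$.

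Let $\lambda_1<\lambda_2<\cdots$ be the distinct eigenvalues of $A_\mu$ (see Section 2). The *Dancer–Fučík spectrum* $\Sigma$ is the set of $(\alpha,\beta)\in\mathbb R^2$ for which $A_\mu u=\beta u^+-\alpha u^-$ has a solution $u\neq0$.

For $l\ge2$ let $Q_l=(\lambda_{l-1},\lambda_{l+1})^2$. As in [DPSV], $\nu_{l-1}$ denotes the lower curve of $\Sigma$ in $Q_l$. It is decreasing, it passes through $(\lambda_l,\lambda_l)$, and no point of $Q_l$ below it belongs to $\Sigma$.

### Previous results

The following is Theorem 1.1 of [DPSV].

**Theorem A.** *Let $0<\bar s\le\sigma\le 1$ and $\gamma\ge0$, and suppose that*

$$\mu^+([\sigma,1])>0,\qquad \mu^-([\bar s,1])=0,\qquad \mu^-([0,\bar s])\le\gamma\,\mu^+([\bar s,1]).$$

*Let $(a,b)\in Q_l$ satisfy $b<\nu_{l-1}(a)$ and*

$$\min\{a,b\}>\lambda_l-\mathcal S\,|\Omega|^{-2\sigma/N}. \tag{2}$$

*Then there is $\gamma_0=\gamma_0(N,\Omega,\sigma,a,b)>0$ such that (P) has a nontrivial solution if $\gamma\le\gamma_0$.*

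The proof in [DPSV] absorbs $\mu^-$ through Sobolev estimates uniform in $s$, analyses Palais–Smale sequences, and applies an abstract theorem of Perera and Sportelli [PSp, Theorem 4.1]. That theorem in turn uses a linking theorem for nonlinear splittings, the deformation lemma, and the reduction maps of Perera and Schechter [PSc, Chapter 4].

I know of no proof of Theorem A by another route. The same linking machinery is used for the Laplacian [PSp], the fractional Laplacian [MPSS], operators of arbitrary order [DJV] and, in December 2026, the logarithmic Laplacian [AMP]. (Theorem 1.2 of [DJV] also requires small $\gamma$, but is stated without (2). We neither use nor claim that statement.) For $\mu=\delta_1$ and $a=b$, Szulkin, Weth and Willem [SWW] obtained least energy solutions by a generalized Nehari manifold argument.

### What is new

We give a short proof of the following stronger statement.

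**Theorem B.** *Assume (1). Let $a,b\in\mathbb R$, let $m=\min\{a,b\}$, and let $\lambda$ be the smallest eigenvalue of $A_\mu$ larger than $m$. Suppose that*

- *(i) the closed segment from $(m,m)$ to $(a,b)$ does not meet $\Sigma$;*
- *(ii) $K:=(\lambda-m)\,|\Omega|^{2\sigma/N}<\mathcal S$.*

*Then (P) has a nontrivial solution, which has least energy among all nontrivial solutions.*

**Theorem B implies Theorem A, for every $\gamma$.** Condition (1) holds because $\bar s\le\sigma$. Since $\nu_{l-1}$ is decreasing, the rectangle

$$R=(\lambda_{l-1},a]\times(\lambda_{l-1},b]$$

lies below the curve, so $R\cap\Sigma=\emptyset$. This gives (i). Since $(\lambda_l,\lambda_l)\in\Sigma$, it also gives $\lambda_{l-1}<m<\lambda_l$. Hence $\lambda=\lambda_l$, and (ii) is (2). ∎

Section 4 also derives $R\cap\Sigma=\emptyset$ directly from the variational formula for $\nu_{l-1}$, so no theorem about the curve is needed.

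The proof of Theorem B uses no linking, degree theory, deformation lemma, Ekeland principle, Palais–Smale sequence, Nehari manifold or reduction map. Besides the spectral theorem for compact self-adjoint operators, it quotes only two textbook facts.

- **Sobolev spaces** (see [DPV]). Let $0<s\le1$. Then $C_c^\infty(\mathbb R^N)$ is dense in $H^s(\mathbb R^N)$, which embeds continuously in $L^{2N/(N-2s)}$. The functions in $H^s(\mathbb R^N)$ vanishing outside $\Omega$ embed compactly in $L^r$ for $2\le r<2N/(N-2s)$.
- **Brezis–Lieb lemma** [BL]. If $y\in L^p$, $(z_n)$ is bounded in $L^p$ and $z_n\to0$ a.e., then $|y+z_n|_p^p=|y|_p^p+|z_n|_p^p+o(1)$.

Several ingredients are classical. Maximizing over the low eigenspaces before minimizing appears in [Sch], [CC] and [SWW]. The estimate in Step 1 below goes back to [CFS] and is also used in [DPSV]. Step 2 adapts Lieb's argument in [BN, Lemma 1.2]. The simplification comes from switching on the jump and then the critical term along one family of 2-homogeneous functionals, and from the convexity argument in Step 3.

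## 2. The quadratic form

**Lemma.**

- *(a) $X$ is a Hilbert space, embedded continuously in $L^p$ and compactly in $L^2$.*
- *(b) For each $\varepsilon>0$ there is $C_\varepsilon$ such that $q_-(u)\le\varepsilon q_+(u)+C_\varepsilon|u|_2^2$ on $X$.*
- *(c) If $z_n\rightharpoonup0$ in $X$, then $q(z_n)=\|z_n\|^2+o(1)$ and $\mathcal S|z_n|_p^2\le\|z_n\|^2+o(1)$.*

*Proof.* By Tonelli's theorem,

$$q_\pm(u)=\int_{\mathbb R^N}\omega_\pm(2\pi|\xi|)\,|\hat u(\xi)|^2\,d\xi,\qquad \omega_\pm(r)=\int_{[0,1]} r^{2s}\,d\mu^\pm(s).$$

(a) The Fourier transform identifies $X$ with a closed real subspace of a weighted $L^2$ space. For $r\ge1$ we have $\omega_+(r)\ge\mu^+([s,1])\,r^{2s}$. So $X$ embeds in $H^s(\mathbb R^N)$ whenever $\mu^+([s,1])>0$. Take $s=\sigma$.

(b) Since $\mu^-$ is carried by $[0,\sigma)$, dominated convergence gives $r^{-2\sigma}\omega_-(r)\to0$ as $r\to\infty$. Hence $\omega_-\le\varepsilon\omega_++C_\varepsilon$.

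(c) By (a) and (b), $|z_n|_2\to0$ and $q_-(z_n)\to0$. This proves the first claim.

If $\mu^+((\sigma,1])>0$, then $X$ embeds in $H^s$ for some $s>\sigma$. So $|z_n|_p\to0$, and the second claim follows.

Otherwise $\mu^+$ is carried by $[0,\sigma]$. Fix $x_0\in\Omega$ and $\phi\in C_c^\infty(\mathbb R^N)$. For small $\rho\in(0,1)$, the function $\rho^{-N/p}\phi((x-x_0)/\rho)$ lies in $C_c^\infty(\Omega)$, whence

$$\mathcal S|\phi|_p^2\le\int_{[0,\sigma]}\rho^{2(\sigma-s)}[\phi]_s^2\,d\mu^+(s)\le q_+(\phi).$$

Both ends are continuous on $H^\sigma(\mathbb R^N)$. By density, $\mathcal S|u|_p^2\le q_+(u)$ for all $u\in X$. ∎

By (b), $q+C|\cdot|_2^2$ is the square of an equivalent Hilbert norm on $X$ when $C$ is large. By (a) and the spectral theorem, $A_\mu$ has eigenvalues $\lambda_1<\lambda_2<\cdots\to\infty$ of finite multiplicity. Its eigenfunctions form an orthogonal basis of $L^2(\Omega)$, and of $X$ with this norm. The sign of $\lambda_1$ plays no role below.

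## 3. Proof of Theorem B

By (i), $m$ is not an eigenvalue. Let $V$ be the finite-dimensional span of the eigenfunctions with eigenvalue less than $m$, and let $W$ be its $L^2$-orthogonal complement in $X$. Put

$$B(u)=q(u)-m|u|_2^2 .$$

Then $X=V\oplus W$, and $B(v+w)=B(v)+B(w)$ for $v\in V$, $w\in W$. The form $B$ is negative definite on $V$ and positive on $W\setminus\{0\}$.

For $t\ge0$ define

$$J_t(u)=B(u)-\min\{t,1\}\Big((a-m)|u^-|_2^2+(b-m)|u^+|_2^2\Big)-(t-1)^+|u|_p^2 .$$

Each $J_t$ is $C^1$ on $X$ and positively homogeneous of degree 2, and

$$|J_t(u)-J_{t'}(u)|\le C\,|t-t'|\,\|u\|^2. \tag{3}$$

The terms subtracted from the quadratic form $B$ are nonnegative and convex. Hence $J_t\le B$ and

$$J_t(u+h)\le J_t(u)+J_t'(u)h+B(h)\qquad\text{for all }u,h\in X. \tag{4}$$

Call $t\ge0$ **admissible** if $J_t\le0$ on some coset $w+V\ne V$. By homogeneity we may always choose $w\in W$ with $\|w\|=1$. We show that there is a smallest admissible number and that it yields a solution.

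### Step 1. The number $1+K$ is admissible

Let $\varphi$ be an eigenfunction for $\lambda$. For $y\in\varphi+V$, Hölder's inequality gives

$$B(y)\le(\lambda-m)|y|_2^2\le K|y|_p^2,$$

so $J_{1+K}(y)\le0$.

Let $\tau$ be the infimum of the admissible numbers, and put $J=J_\tau$ and $k=(\tau-1)^+$. Then $k\le K<\mathcal S$.

### Step 2. The infimum $\tau$ is admissible and positive

Choose $t_n\to\tau$ and $w_n\in W$ with $\|w_n\|=1$ and $J_{t_n}\le0$ on $w_n+V$. Along a subsequence, $w_n\rightharpoonup w\in W$, the differences $z_n=w_n-w$ tend to $0$ in $L^2$ and a.e., and $\|z_n\|^2$ tends to some $d\ge0$.

Fix $y\in w+V$. By weak convergence and part (c) of the Lemma,

$$B(y+z_n)\to B(y)+d.$$

The terms $|(y+z_n)^\pm|_2^2$ tend to $|y^\pm|_2^2$. By the Brezis–Lieb lemma, the inequality $2/p<1$, and part (c) again,

$$|y+z_n|_p^2\le|y|_p^2+|z_n|_p^2+o(1)\le|y|_p^2+d/\mathcal S+o(1).$$

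On the other hand $y+z_n\in w_n+V$, so $J(y+z_n)\le o(1)$ by (3). Together these give

$$J(y)+(1-k/\mathcal S)\,d\le0\qquad\text{for every }y\in w+V.$$

If $w=0$, then $d=1$, and $y=0$ contradicts $k<\mathcal S$. Thus $w\ne0$ and $J\le0$ on $w+V$, so $\tau$ is admissible. Finally $\tau>0$, because $J_0(w)=B(w)>0$.

### Step 3. A maximum point of $J$ on $w+V$ is a critical point of $J$

We have $J(w+v)\le B(w)+B(v)$, and $B$ is negative definite on the finite-dimensional space $V$. So $J$ attains its maximum over $w+V$ at some $u$. Then $u\ne0$, $J(u)\le0$, and $J'(u)$ vanishes on $V$.

Suppose that $J'(u)\neq0$. Then $J'(u)z<0$ for some $z\in W$. Replacing $z$ by a small positive multiple, we may assume that

$$-\delta:=J'(u)z+B(z)<0.$$

By (4), for every $v\in V$,

$$J(u+z+v)\le-\delta+B(v)\le-c\,\|u+z+v\|^2 .$$

Here $c>0$ is independent of $v$, because $\delta>0$ and $B$ is negative definite on $V$.

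The first inequality shows that $J<0$ on the coset $u+z+V$. This coset therefore does not contain $0$, so it differs from $V$. The second inequality and (3) show that $J_t\le0$ on this coset for all $t$ close to $\tau$. Since $\tau>0$, some $t<\tau$ is admissible, a contradiction. Hence $J'(u)=0$.

### Step 4. Rescaling

If $\tau\le1$, the equation $J'(u)=0$ reads

$$A_\mu u=\beta u^+-\alpha u^-,\qquad(\alpha,\beta)=(1-\tau)(m,m)+\tau(a,b),$$

which contradicts (i). So $\tau>1$, $k>0$, and the equation reads

$$A_\mu u=bu^+-au^-+k\,|u|_p^{2-p}\,|u|^{p-2}u.$$

Every positive multiple of $u$ satisfies this same equation. The multiple with $|u|_p^{p-2}=k$ is a nontrivial solution of (P). This completes the proof of existence, and hence of Theorem A.

### Least energy

The energy of (P) is

$$E(y)=\tfrac12\big(q(y)-a|y^-|_2^2-b|y^+|_2^2\big)-\tfrac1p|y|_p^p,$$

and it equals $\frac{\sigma}{N}|y|_p^p$ at a solution. Let $y\ne0$ be any solution, and put $t=1+|y|_p^{p-2}$. Then $J_t'(y)=0$, and so $J_t(y)=0$ by homogeneity. It follows that $y\notin V$, since $J_t\le B<0$ on $V\setminus\{0\}$. By (4), $J_t\le0$ on $y+V$. Thus $t$ is admissible, and $|y|_p^{p-2}\ge k=|u|_p^{p-2}$. Hence $E(y)\ge E(u)$. ∎

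## 4. Remarks

**The variational formula for the curve.** The only property of $\nu_{l-1}$ used above is $R\cap\Sigma=\emptyset$. Here is a direct check from the construction in [PSc, Chapter 4], recalled in [PSp, Section 2].

Let $V$ be the sum of the eigenspaces of $\lambda_1,\dots,\lambda_{l-1}$, and let $I_{\alpha,\beta}(u)=q(u)-\alpha|u^-|_2^2-\beta|u^+|_2^2$. The curve is defined by

$$\nu_{l-1}(a)=\sup\Big\{\beta\in(\lambda_{l-1},\lambda_{l+1}):\ \max_{w+V}I_{a,\beta}\ge0\ \text{ for all }w\in X\Big\}.$$

A standing assumption of that construction implies that the eigenfunctions of $\lambda_l$ change sign. This is also necessary for the curve to have the properties stated in [DPSV], since an eigenfunction of one sign would put the whole line $\{\lambda_l\}\times\mathbb R$ in $\Sigma$.

Let $(a,b)\in Q_l$ with $b<\nu_{l-1}(a)$, and pick $b'>b$ in the set above. Suppose that $(\alpha,\beta)\in R$ and that $u\ne0$ is a critical point of $I_{\alpha,\beta}$. Then $I_{\alpha,\beta}(u)=0$. The tangent inequality, as in (4), gives

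$$I_{a,b'}(u+v)\le I_{\alpha,\beta}(u+v)\le q(v)-\min\{\alpha,\beta\}\,|v|_2^2<0\qquad(v\in V\setminus\{0\}).$$

So the nonnegative maximum of $I_{a,b'}$ on $u+V$ is attained at $u$, and

$$0\le I_{a,b'}(u)\le-(b'-\beta)\,|u^+|_2^2.$$

Thus $u\le0$ and $A_\mu u=\alpha u$. This forces $\alpha=\lambda_l$ and contradicts the sign change. Hence $R\cap\Sigma=\emptyset$.

**The subcritical case.** If $\mu^+((\sigma,1])>0$, part (c) of the Lemma holds with any positive constant in place of $\mathcal S$. Hypothesis (ii) can then be dropped.

**The domain.** We used neither regularity of $\partial\Omega$ nor density of $C_c^\infty(\Omega)$ in $X$. The proof is unchanged if $X$ is replaced by the closure of $C_c^\infty(\Omega)$ in $X$.
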